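# Unmodified PDHG has infimal sub-differential size $o(1/k^2)$ on every definable problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Yang proved that the infimal sub-differential size (IDS) of the primal-dual hybrid gradient method (PDHG) is $O(1/k)$, and that its last-iterate gap is $O(1/\sqrt k)$. We improve these rates to $o(1/k^2)$ and $o(1/k)$ whenever the problem is definable in an o-minimal structure, for example semialgebraic. The algorithm is unchanged and no error bound is assumed. Under a Hölder error bound we double the known exponents, and the new exponents are sharp. The results follow from a general theorem: every orbit of a definable averaged map with a fixed point has finite length. Without definability, we show that the known $o(1/k)$ rate for IDS cannot be improved, even in three variables.

## 1. Introduction

Consider
$$\min_x\max_y\ \mathcal L(x,y)=f(x)+\langle Ax,y\rangle-g(y),\qquad z=(x,y)\in\mathbb R^d,$$
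where $f,g$ are proper, closed and convex, and the set $Z^*$ of saddle points is nonempty. For $s>0$ with $s\|A\|<1$, PDHG is
$$x_{k+1}=\operatorname{prox}_{sf}(x_k-sA^Ty_k),\qquad y_{k+1}=\operatorname{prox}_{sg}\big(y_k+sA(2x_{k+1}-x_k)\big).$$
The iterates converge to some $z_\infty\in Z^*$. Following [1], put
$$F(z)=\begin{pmatrix}\partial f(x)+A^Ty\\ \partial g(y)-Ax\end{pmatrix},\quad P=\begin{pmatrix}I/s&-A^T\\-A&I/s\end{pmatrix},\quad \operatorname{IDS}(z)=\inf_{w\in F(z)}\|w\|_{P^{-1}}^2 .$$
For a bounded set $B$ meeting $Z^*$, let
$$\operatorname{gap}_B(z_k)=\sup_{(x,y)\in B}\big[\mathcal L(x_k,y)-\mathcal L(x,y_k)\big].$$

### Known results

**General problems.** The main sublinear bound of Lu and Yang [1, Theorem 1] is
$$\operatorname{IDS}(z_k)\le \operatorname{dist}_P^2(z_0,Z^*)/k. \tag{1}$$
It gives $\operatorname{gap}_B(z_k)=O(k^{-1/2})$. Since PDHG is a proximal point method in the $P$-metric [2], two refinements apply. Gu and Yang [3] found the exact worst-case factor $(1-1/k)^{k-1}/k$ for the proximal point method. The results of Davis and Yin [4] give $\operatorname{IDS}(z_k)=o(1/k)$ on each fixed problem.

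**Error bounds.** Suppose that for some $c>0$ and $\gamma\in(0,1)$,
$$\operatorname{dist}_P(z,Z^*)\le c\,\operatorname{IDS}(z)^{\gamma/2}\quad\text{for all } z \text{ near } z_\infty. \tag{2}$$
The known rate is then $\|z_k-z_\infty\|=O(k^{-\gamma/(2(1-\gamma))})$; see Li and Mordukhovich [5] and Borwein, Li and Tam [6]. Together with (1), this gives $\operatorname{IDS}(z_k)=O(k^{-1/(1-\gamma)})$. Semialgebraic problems are covered, but $\gamma$ can be arbitrarily small.

Liu and Lourenço [7] extend the error-bound approach to o-minimal structures. Linear convergence holds when $\gamma=1$ [1], and for semidefinite programs whose limit point is strictly complementary [8]. It can fail for semidefinite programs [8].

**Modified algorithms.** Anchoring gives a squared residual of $O(1/k^2)$ [9, 10], which is optimal in the worst case [11]. The momentum method of Boţ and Nguyen [12] gives $o(1/k^2)$.

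### New results

Fix an o-minimal expansion of the real field [13]. "Definable" refers to this structure, with real parameters allowed. Semialgebraic functions are definable. This covers linear, quadratic, second-order cone and semidefinite programming, as well as the LASSO, SVM and TV models of [1]. Logistic and entropic terms and the exponential cone are definable in the o-minimal structure $\mathbb R_{\exp}$ [14].

**Theorem 1.** Let $f$ and $g$ be definable.

(a) We have $\sum_{k\ge1}\sqrt{\operatorname{IDS}(z_k)}<\infty$. Uniformly for $z_0$ in any bounded set,
$$\operatorname{IDS}(z_k)=o(1/k^2),\qquad \operatorname{gap}_B(z_k)=o(1/k).$$

(b) If (2) holds, then
$$\operatorname{IDS}(z_k)=O\big(k^{-2/(1-\gamma)}\big),\qquad \|z_k-z_\infty\|=O\big(k^{-\gamma/(1-\gamma)}\big).$$

(c) If $f,g$ are semialgebraic, the conclusion of (b) holds for some $\gamma\in(0,1)$.

For PDHG on definable problems, the comparison is as follows.

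| Quantity | Previous bound | Theorem 1 |
|---|---|---|
| IDS | $o(k^{-1})$ | $o(k^{-2})$ |
| Last-iterate gap | $o(k^{-1/2})$ | $o(k^{-1})$ |
| IDS under (2) | $O(k^{-1/(1-\gamma)})$ | $O(k^{-2/(1-\gamma)})$ |
| Distance to $z_\infty$ under (2) | $O(k^{-\gamma/(2(1-\gamma))})$ | $O(k^{-\gamma/(1-\gamma)})$ |

A map $T$ is *averaged* if $T=(1-\alpha)I+\alpha S$ with $\alpha\in(0,1)$ and $S$ nonexpansive. If $T$ has a fixed point, each of its orbits in $\mathbb R^d$ converges to one [15]. Theorem 1 follows from the next result.

**Theorem 2.** Let $T:\mathbb R^d\to\mathbb R^d$ be definable and averaged for an inner-product norm $|\cdot|$, with $\operatorname{Fix}T\neq\emptyset$. Let $z_{k+1}=Tz_k$ and $z_\infty=\lim z_k$.

(a) We have $\sum_k|z_k-z_{k+1}|<\infty$ and $k|z_k-z_{k+1}|\to0$. Both convergences are uniform for $z_0$ in bounded sets.

(b) If $\operatorname{dist}(z,\operatorname{Fix}T)\le c|z-Tz|^\gamma$ near $z_\infty$, with $\gamma\in(0,1)$, then
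$$|z_k-z_{k+1}|=O\big(k^{-1/(1-\gamma)}\big),\qquad |z_k-z_\infty|=O\big(k^{-\gamma/(1-\gamma)}\big).$$

Theorem 2 also applies, for definable data, to the proximal point, forward-backward and Douglas–Rachford iterations.

**Theorem 3 (optimality).** Take $x\in\mathbb R^2$, $y\in\mathbb R$, $A=(0\ \ 1)$, $g=0$ and any $s\in(0,1)$.

(a) For each $\gamma\in(0,1)$, both rates in Theorem 1(b) are attained by some $z_0$ and some $f$ definable in $\mathbb R_{\exp}$ that satisfies (2). For rational $\gamma$, this $f$ is semialgebraic. In particular, the exponent $2$ in Theorem 1(a) is optimal.

(b) For every $z_0$ and every positive sequence $\psi_k\to0$, there is a convex $f:\mathbb R^2\to\mathbb R$ with $Z^*\ne\emptyset$ such that $\operatorname{IDS}(z_k)>\psi_k/k$ for infinitely many $k$.

Our rates are asymptotic, with non-explicit constants that depend on the problem. Dependence on the problem is unavoidable: for each horizon $k$, a bilinear instance depending on $k$ attains (1) up to a constant [1].

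### Method

Finite length is classical for definable descent methods, through the Kurdyka–Łojasiewicz inequality [16, 17]. That argument needs an objective function, and it does not address rotation. We borrow from it the idea of choosing a worst configuration definably.

Our configurations are triangles that detect rotation. Definability places them in smooth families. Monotonicity then shows that a change of rotation frequency along such a family forces dissipation (Section 3). An orbit has little dissipation available, so a long stretch at nearly constant speed must contain a long chord. The lengths of these chords turn out to be summable (Section 4).

## 2. Preliminaries

In Sections 2–4, $T$ is as in Theorem 2. After an affine change of coordinates, $|\cdot|$ is Euclidean and $T0=0$. Put
$$G=I-T,\qquad q(z,z')=\langle z-z',Gz-Gz'\rangle .$$
Expanding the nonexpansiveness of $I-G/\alpha$ gives
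$$|Gz-Gz'|^2\le2\alpha\, q(z,z'),\qquad |Tz-Tz'|^2\le|z-z'|^2-2(1-\alpha)q(z,z'). \tag{3}$$
In particular $q\ge0$.

Along an orbit, write $v_k=Gz_k=z_k-z_{k+1}$. Both $|z_k|$ and $|v_k|$ are nonincreasing. With $\mu=1/(2(1-\alpha))$, telescoping (3) gives
$$\sum_{k\ge0}q(z_k,z_{k+j})\le\mu j^2|v_0|^2,\qquad \sum_{k\ge0}|v_{k+1}-v_k|^2\le2\mu|v_0|^2,\qquad \sum_{k\ge0}|v_k|^2\le2\mu|z_0|^2. \tag{4}$$

Call a vector function $u$ on an open interval *regular* if it is $C^3$ and every coordinate of $u'$, $u''$, $u'''$ has constant sign (positive, negative or zero). We use three standard facts [13].

* **Definable choice.** A definable family of nonempty sets has a definable selection.
* **Monotonicity.** A definable subset of $(0,\infty)$ contains or avoids an interval $(0,\varepsilon_0)$. A definable real function on such an interval is monotone near $0$.
* **Uniform decomposition.** Let $U(\pi,t)$ be a definable map on a subset of $\mathbb R^l\times(0,\infty)$. There is $N_0$ such that, for each $\pi$, at most $N_0$ points cut $\mathbb R$ into open intervals on each of which $\tau\mapsto U(\pi,e^\tau)$ is either nowhere defined, or everywhere defined and regular.

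The last fact is $C^3$ cell decomposition, applied to $U$ and then to the signs of the coordinates of $(t\partial_t)^iU$, $i=1,2,3$. It does not require $\exp$ to be definable.

**Lemma 4.** Let $u$ be regular on an interval containing $[\tau-3m,\tau+3m]$, and let $V=|u(\tau+3m)-u(\tau-3m)|$. Then $|u'|\le V/m$ and $|u''|\le V/m^2$ on $[\tau-m,\tau+m]$.

*Proof.* It suffices to treat scalar $u$. The function $|u'|$ is monotone and has integral $V$ over $[\tau-3m,\tau+3m]$. Its value at a point of $[\tau-2m,\tau+2m]$ is a lower bound for it on one of the two adjacent intervals of length $m$. So $|u'|\le V/m$ there. Since $u'$ has constant sign, its oscillation on $[\tau-2m,\tau+2m]$ is at most $V/m$. Repeat the argument for $u'$. ∎

## 3. Rotation forces dissipation

Fix
$$\eta=\frac1{2000(d+1)^2}.$$
An *$(\varepsilon,r)$-triangle* is a triple $(p_0,p_1,p_2)$ such that $|p_i-p_j|\le r$ and $w_i:=Gp_i$ satisfies $|w_i|\le\varepsilon$ for all $i,j$. Its *dissipation* $Q$ and its *twist* $\sigma$ are
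$$Q=q(p_0,p_1)+q(p_1,p_2)+q(p_0,p_2),\qquad \sigma=\langle w_1-w_0,\,p_2-p_0\rangle .$$
It is *twisted* if $|\sigma|\ge\eta\varepsilon r$.

**Lemma 5.** Let $p_i(\tau)$, $w_i(\tau)=Gp_i(\tau)$, $r(\tau)>0$ and $\varepsilon(\tau)>0$ be $C^2$ for $|\tau-\tau_0|\le t$, forming an $(\varepsilon,r)$-triangle at $\tau_0$. Put
$$X=\frac{p_1-p_0}{r},\quad Y=\frac{w_1-w_0}{\varepsilon},\quad a=\frac{r'}r,\quad b=\frac{\varepsilon'}\varepsilon,\quad \phi_{ij}(\tau)=q\big(p_i(\tau),p_j(\tau_0)\big).$$
If all $\phi_{ij}''\le M$ on this interval, then at $\tau_0$,
$$|b-a|\,|\sigma|\le\varepsilon r\,(2|X'|+|Y'|)+\Big(|a|+\frac1t\Big)Q+\frac32Mt. \tag{5}$$

*Proof.* Since $\phi_{ij}(\tau_0\pm t)\ge0$, Taylor's formula gives the Landau–Glaeser estimate
$$|\phi_{ij}'(\tau_0)|\le\phi_{ij}(\tau_0)/t+Mt/2 .$$
At $\tau_0$ we have $\phi_{ij}'=\langle p_i',w_i-w_j\rangle+\langle w_i',p_i-p_j\rangle$. Writing $\sigma^*=\langle p_1-p_0,w_2-w_0\rangle$, we obtain
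$$\begin{aligned}\phi_{10}'-\phi_{12}'+\phi_{02}'&=\langle p_1'-p_0',w_2-w_0\rangle+\langle w_1'-w_0',p_2-p_0\rangle\\&=a\sigma^*+b\sigma+r\langle X',w_2-w_0\rangle+\varepsilon\langle Y',p_2-p_0\rangle .\end{aligned}$$
The left side has absolute value at most $Q/t+3Mt/2$. Also
$$\sigma+\sigma^*=q(p_0,p_1)+q(p_0,p_2)-q(p_1,p_2),$$
so $|\sigma+\sigma^*|\le Q$. Substituting $a\sigma^*+b\sigma=(b-a)\sigma+a(\sigma+\sigma^*)$ proves (5). ∎

To find $M$ we will use
$$\phi_{ij}''=\langle p_i'',w_i-w_j(\tau_0)\rangle+2\langle p_i',w_i'\rangle+\langle p_i-p_j(\tau_0),w_i''\rangle. \tag{6}$$

We apply Lemma 5 twice. First we vary $r$ with $\varepsilon$ fixed.

**Lemma 6.** There is $N_1$, depending only on $T$, with the following property. For every closed ball $B$ of radius $L>0$ and every $\varepsilon>0$, there is a nonempty set $\Sigma\subset\mathbb R$ of at most $N_1$ points such that, whenever
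$$0<r\le L,\qquad m:=\tfrac14\operatorname{dist}(\log r,\Sigma)\ge32/\eta,$$
every twisted $(\varepsilon,r)$-triangle in $B$ satisfies
$$Q\ge\frac{\eta^2m^2}{384}\cdot\frac{\varepsilon r^2}{L}.$$

*Proof.* The twisted $(\varepsilon,r)$-triangles in $B$ form a compact set. When it is nonempty, select a minimizer of $Q$, definably in $(B,\varepsilon,r)$. It suffices to prove the bound for this minimizer.

Apply uniform decomposition to $(p_i,w_i,X,Y)$ as a function of $\tau=\log r$. Let $\Sigma$ consist of the cut points and $\log L$.

Let $r$ be as in the statement and suppose that a twisted triangle exists. The selection is then regular within distance $4m$ of $\tau_0=\log r$. Within distance $m$, Lemma 4 gives
$$|p_i'|\le\frac{2L}m,\quad |p_i''|\le\frac{2L}{m^2},\quad |w_i'|\le\frac{2\varepsilon}m,\quad |w_i''|\le\frac{2\varepsilon}{m^2},\quad |X'|\le\frac2m,\quad |Y'|\le\frac4m .$$
By (6) we may take $M=16L\varepsilon/m^2$.

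Put $t=\eta m^2r/(96L)$. Since $\log L\in\Sigma$, we have $r/L\le e^{-4m}$, so $t\le1\le m$. Now (5), with $a=1$ and $b=0$, gives
$$\eta\varepsilon r\le\frac{8\varepsilon r}m+\frac{2Q}t+\frac{\eta\varepsilon r}4 .$$
As $8/m\le\eta/4$, we get $Q\ge\eta\varepsilon rt/4$, which is the claim. ∎

Next we vary $\varepsilon$. Fix a bounded, nondecreasing, definable function $R:(0,\infty)\to[0,\infty)$, and set
$$K_\varepsilon=\{z:\ |z|\le R(\varepsilon),\ |Gz|\le\varepsilon\}.$$
Call a function $D\ge0$, defined for small $\varepsilon>0$, *admissible* if there is $C$ such that
$$\sum_{i\ge j}D(2^{-i})\le C\,R(e^32^{-j})\quad\text{for all large } j. \tag{7}$$
Sums and positive multiples of admissible functions are admissible.

If $p(\varepsilon)\in K_\varepsilon$ is definable and $0<c<c'\le e^3$, then
$$\varepsilon\mapsto|p(c'\varepsilon)-p(c\varepsilon)|\quad\text{is admissible.} \tag{8}$$
Indeed, for large $j$, each coordinate of $p$ is monotone on $(0,e^32^{-j}]$ and bounded there by $R(e^32^{-j})$. The intervals $[c2^{-i},c'2^{-i}]$ have bounded overlap, and (7) follows.

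**Lemma 7.** Let $\kappa\in(0,1)$ be rational. There are $c_1>0$ and an admissible $D_1$ such that, for all small $\varepsilon$ and all $r\ge\varepsilon^\kappa$, every twisted $(\varepsilon,r)$-triangle in $K_\varepsilon$ satisfies
$$Q\ge\frac{c_1\varepsilon r^2}{D_1(\varepsilon)+r}.$$

*Proof.* Put $\lambda=(1-\kappa)\eta/2$ and $c_1=\lambda^2/4800$. Let $S_\varepsilon$ be the set of tuples $(r,p_0,p_1,p_2)$ as in the statement for which $Q\le c_1\varepsilon r$. All other tuples satisfy the claim automatically.

Being twisted forces $r\le4R(\varepsilon)/\eta$, so $S_\varepsilon$ is compact. If it is empty for all small $\varepsilon$, take $D_1=0$. Otherwise it is nonempty for all small $\varepsilon$, and we select definably a minimizer of $Q/r^2$ over $S_\varepsilon$. By (8),
$$D_1(\varepsilon)=\sum_{i=0}^2|p_i(e^3\varepsilon)-p_i(e^{-3}\varepsilon)|$$
is admissible.

Use the variable $\tau=\log\varepsilon$, so that $b=1$. The functions $p_i,w_i,r,X,Y$ are regular near $\tau=-\infty$. Since $X,Y$ are bounded, they converge, and Lemma 4 gives $X',Y'\to0$.

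The function $a=(\log r)'$ is definable in $\varepsilon$, so it has a limit in $[-\infty,\infty]$. This limit equals $\lim(\log r)/\tau$. It lies in $[0,\kappa]$, because $r$ is bounded and $r\ge\varepsilon^\kappa$. Hence, for small $\varepsilon$,
$$|a|\le1,\qquad |1-a|\eta-2|X'|-|Y'|\ge\lambda .$$

Fix such an $\varepsilon$ and write $D_1=D_1(\varepsilon)$. Within distance $1$ of $\tau_0=\log\varepsilon$, Lemma 4 gives $|p_i'|,|p_i''|\le D_1$ and $|w_i'|,|w_i''|\le2e^3\varepsilon$. By (6),
$$\phi_{ij}''\le2e^3\varepsilon(4D_1+r)\le200\,\varepsilon(D_1+r).$$
With $t=\lambda r/(600(D_1+r))\le1$, inequality (5) yields $\lambda\varepsilon r\le2Q/t+\lambda\varepsilon r/2$. Thus
$$Q\ge\frac{2c_1\varepsilon r^2}{D_1+r}.$$
Since $Q\le c_1\varepsilon r$, this forces $D_1\ge r$, and therefore $Q/r^2\ge c_1\varepsilon/D_1$. By minimality, the last inequality holds throughout $S_\varepsilon$. ∎

We also need a bound on chords aligned with $G$.

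**Lemma 8.** Let $\delta=1/128$. There is an admissible $D_2$ such that, if $p,\bar p\in K_\varepsilon$, $|p-\bar p|\le r$ and $\langle G\bar p,p-\bar p\rangle\ge\delta\varepsilon r$, then $r\le D_2(\varepsilon)$.

*Proof.* These triples $(p,\bar p,r)$ form a compact set containing $(0,0,0)$. Select definably in $\varepsilon$ one with the largest $r$. Put $\tilde p=p(\delta\varepsilon/2)$ and $E=|\tilde p-p(\varepsilon)|$. Since $q(\tilde p,\bar p)\ge0$,
$$\delta\varepsilon r-\varepsilon E\le\langle G\bar p,\tilde p-\bar p\rangle\le\langle G\tilde p,\tilde p-\bar p\rangle\le\tfrac12\delta\varepsilon(r+E).$$
So $r\le4E/\delta=:D_2(\varepsilon)$, which is admissible by (8). ∎

## 4. The time needed to halve the residual

**Proposition 9.** Let $\beta\in(0,1)$. There is an admissible $D$ such that the following holds for all small $\varepsilon$. If consecutive iterates $z_0,\dots,z_{N-1}$ of any orbit lie in $K_\varepsilon$ and satisfy $|v_k|>\varepsilon/2$, then
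$$N\varepsilon\le D(\varepsilon)+\varepsilon^\beta .$$

*Proof.* Fix a rational $\kappa\in[(3+\beta)/4,1)$, and take $N_1,c_1,D_1,D_2$ from Lemmas 6–8. Choose an integer $M_0\ge32/\eta$ large enough, and then $\rho\in(0,1/4]$ small enough, that
$$12N_1\Big(\frac{384}{\eta^2(M_0-1)}+\frac{2\rho M_0}{c_1}\Big)\le W:=\frac{\eta^2}{384\mu}. \tag{9}$$
These constants do not depend on $\varepsilon$ or on the orbit.

Put $D=(D_1+2D_2)/\rho$ and $L=N\varepsilon$. We may assume that $L>\varepsilon^\beta$ and $D_1(\varepsilon)\le\rho L$, since otherwise we are done. Then $N>\varepsilon^{\beta-1}$, so $N$ is as large as we wish.

Let $h_0=\lceil N^{1/4}\rceil$. Let $\mathcal H$ be the set of powers of two in $[h_0,\rho N]$, and let $H=\max\mathcal H$, so that $H>\rho N/2$. For $h\in\mathcal H$ we have $\varepsilon^\kappa\le\varepsilon h\le\rho L$. Below, indices belong to $\{0,\dots,N-1\}$, and intervals of indices are integer intervals.

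**Step 1: the cost of a twisted triangle.** Take $\Sigma$ from Lemma 6 for the ball of radius $L$ about $z_0$, which contains all $N$ iterates. For $h\in\mathcal H$, put $m_h=\frac14\operatorname{dist}(\log(\varepsilon h),\Sigma)$ and
$$\omega_h=\begin{cases}384/(\eta^2m_h^2)&\text{if } m_h\ge M_0,\\ 2\rho/c_1&\text{if } m_h<M_0.\end{cases}$$
For each integer $i\ge0$, the condition $m_h\in[i,i+1)$ confines $\log(\varepsilon h)$ to at most $2N_1$ intervals of length $4$. It therefore holds for at most $12N_1$ values of $h$. So (9) gives $\sum_h\omega_h\le W$.

By Lemma 6 in the first case and Lemma 7 in the second, every twisted $(\varepsilon,\varepsilon h)$-triangle formed by our iterates satisfies
$$Q\ge\frac{\varepsilon^2h^2}{\omega_hN}. \tag{10}$$

**Step 2: choosing a starting index.** Call a pair of indices $\{a,b\}$ *$h$-heavy* if
$$|a-b|\le h\quad\text{and}\quad q(z_a,z_b)\ge\frac{\varepsilon^2h^2}{3\omega_hN}.$$
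If $a,b,c$ are within distance $h$ of each other and contain no $h$-heavy pair, then (10) shows that their triangle is not twisted:
$$|\langle v_b-v_a,z_c-z_a\rangle|\le\eta\varepsilon^2h. \tag{11}$$

By (4), there are at most $3\mu\omega_hNh$ pairs that are $h$-heavy. Call an index *bad* if, for some $h\in\mathcal H$, it belongs to at least $\eta h/8$ such pairs. Call it *good* otherwise. The number of bad indices is at most
$$\sum_{h\in\mathcal H}\frac{6\mu\omega_hNh}{\eta h/8}\le\frac{48\mu WN}{\eta}=\frac{\eta N}8 .$$

We claim that some index $t<N/2$ has both of the following properties.

1. For every $j\ge1$, the interval $[t,t+j)$ contains at most $\eta j$ bad indices.
2. For every $k\in[t,t+h_0)$, we have $|v_{k+1}-v_k|\le\varepsilon/(4h_0)$.

For property 1 we use the usual rising-sun covering. Take the least index violating it, with a witnessing interval. Then take the least violating index not yet covered, and continue. The resulting intervals are disjoint, and each has bad density above $\eta$. So at most $N/8$ indices violate property 1.

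By (4), the inequality in property 2 fails for at most $32\mu h_0^2$ values of $k$. So at most $32\mu h_0^3$ indices violate property 2, and this is at most $N/8$ for large $N$. The claim follows.

Fix such a $t$, and note that $t+H<N$. For $1\le j\le H$, define the normalized mean velocity
$$u_j=\frac{z_t-z_{t+j}}{j\varepsilon}=\frac1{j\varepsilon}\sum_{b\in[t,t+j)}v_b .$$
Then $|u_j|\le1$. Property 2 and $|v_t|>\varepsilon/2$ give $|u_{h_0}|\ge1/4$.

**Step 3: approximate orthogonality.** We show that
$$|\langle u_i-u_j,u_j\rangle|\le12\eta\qquad(h_0\le i\le j\le H). \tag{12}$$
Choose $h\in\mathcal H$ with $j\le h<2j$, and put $l=\lceil\eta j\rceil$. A good index has fewer than $\eta h/8\le l/4$ partners in $h$-heavy pairs.

Let $b,b'\in[t,t+j)$ be good. By property 1, at most $l/4$ indices of $[t,t+l)$ are bad. So this interval contains a good index $a$ that forms no $h$-heavy pair with $b$ or $b'$. Likewise, $(t+j-l,t+j]$ contains an index $c$ that forms no $h$-heavy pair with $a$, $b$ or $b'$.

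Applying (11) to $(a,b,c)$ and $(a,b',c)$ gives
$$|\langle v_b-v_{b'},z_a-z_c\rangle|\le4\eta\varepsilon^2j .$$
Moreover, $|z_a-z_c-j\varepsilon u_j|\le2(l-1)\varepsilon\le2\eta j\varepsilon$. Hence
$$|\langle v_b-v_{b'},u_j\rangle|\le8\eta\varepsilon .$$
Now average over all $b\in[t,t+i)$ and $b'\in[t,t+j)$. By property 1, at most a fraction $2\eta$ of these pairs involve a bad index, and each such pair contributes at most $2\varepsilon$. This proves (12).

**Step 4: the mean velocity stays large.** We show that $|u_H|^2>1/32$. The argument is a quantitative form of the fact that a "crinkled arc", a curve with orthogonal increments, cannot lie in finite dimension.

Suppose that $|u_H|^2\le1/32$. We have $|u_{h_0}|^2\ge1/16$ and $|u_{j+1}-u_j|\le2/(j+1)$. So for $j\ge h_0$ and large $N$, the quantity $|u_j|^2$ changes by at most $4/h_0\le\eta$ per step.

Put $\Delta=1/(32(d+1))$. For $n=0,\dots,d+1$, let $j_n$ be the first $j\ge h_0$ with $|u_j|^2\le1/16-n\Delta$. Then $j_0\le\dots\le j_{d+1}\le H$, and $|u_{j_n}|^2$ is within $\eta$ of $1/16-n\Delta$. By (12),
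$$\Big|\langle u_{j_n},u_{j_{n'}}\rangle-\Big(\frac1{16}-\max(n,n')\Delta\Big)\Big|\le13\eta .$$
Thus the Gram matrix of the $d+1$ vectors $u_{j_{n-1}}-u_{j_n}$ differs from $\Delta I$ by at most $52\eta$ in each entry. Since $52\eta(d+1)<\Delta$, this matrix is nonsingular. That is impossible in $\mathbb R^d$.

**Step 5: conclusion.** By Step 4 and telescoping,
$$\frac{H^2\varepsilon^2}{32}\le|z_t-z_{t+H}|^2=\sum_{b\in[t,t+H)}\big(2\langle v_b,z_t-z_b\rangle+|v_b|^2\big).$$
For large $N$ we have $H\ge64$, so some $b\in[t,t+H)$ satisfies $\langle v_b,z_t-z_b\rangle\ge H\varepsilon^2/128$. Lemma 8, with $p=z_t$, $\bar p=z_b$ and $r=\varepsilon H$, gives $\varepsilon H\le D_2(\varepsilon)$. Therefore
$$L\le2\varepsilon H/\rho\le D(\varepsilon).\qquad∎$$

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** Put $\ell_k=\sum_{n\ge k}|v_n|$. Suppose $R$ is chosen so that $z_n\in K_\varepsilon$ whenever $|v_n|\le\varepsilon$. The indices $n$ with $2^{-i-1}<|v_n|\le2^{-i}$ are consecutive. So Proposition 9 gives, for all large $j$,
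$$|v_k|\le2^{-j}\quad\Longrightarrow\quad\ell_k\le\sum_{i\ge j}\big(D(2^{-i})+2^{-i\beta}\big). \tag{13}$$
Since $|v_k|$ is nonincreasing, we also have
$$k|v_{2k}|\le\ell_k. \tag{14}$$

(a) Take $\beta=1/2$, and let $R$ be a constant that bounds the norms of the initial points. By (7), the right side of (13) is the tail of a convergent series that does not depend on $z_0$. By (4), $|v_k|^2\le2\mu R^2/(k+1)$. Hence $\ell_k\to0$ uniformly, and (14) completes the proof.

(b) We may assume that $v_k\ne0$ for all $k$. Place the origin at $z_\infty$. After discarding finitely many iterates, the orbit lies in a closed ball $B_0$ about $0$ on which the error bound holds. Put
$$R(\varepsilon)=2\sup\{\operatorname{dist}(z,\operatorname{Fix}T):z\in B_0,\ |Gz|\le\varepsilon\}.$$
This function is definable, bounded and nondecreasing, and $R(\varepsilon)\le2c\varepsilon^\gamma$.

If $p$ is the fixed point nearest to $z_n$, then $|z_\infty-p|\le|z_n-p|$. Hence $|z_n|\le2\operatorname{dist}(z_n,\operatorname{Fix}T)$, and $R$ has the required property.

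Take $\beta=\gamma$, and choose $j$ with $2^{-j-1}<|v_k|\le2^{-j}$. By (7) and (13), there is $C$ such that, for large $k$,
$$\ell_k\le C|v_k|^\gamma=C(\ell_k-\ell_{k+1})^\gamma .$$
With $\nu=1/\gamma-1$, convexity of $t\mapsto t^{-\nu}$ gives
$$\ell_{k+1}^{-\nu}-\ell_k^{-\nu}\ge\nu\ell_k^{-1/\gamma}(\ell_k-\ell_{k+1})\ge\nu C^{-1/\gamma}.$$
Thus $|z_k-z_\infty|\le\ell_k=O(k^{-\gamma/(1-\gamma)})$. By (14), $|v_k|=O(k^{-1/(1-\gamma)})$. ∎

**Proof of Theorem 1.** Let $T$ be the PDHG map. Its optimality conditions read $P(z-Tz)\in F(Tz)$ [1, 2]. By monotonicity of $F$, the map $T$ is $\frac12$-averaged in the $P$-norm, and $\operatorname{Fix}T=Z^*$. Moreover,
$$\operatorname{IDS}(Tz)\le\|z-Tz\|_P^2\le\operatorname{IDS}(z). \tag{15}$$
The first inequality follows from the inclusion. For the second, monotonicity gives $\|z-Tz\|_P^2\le\langle w,z-Tz\rangle$ for every $w\in F(z)$, and Cauchy–Schwarz applies. These facts hold without definability.

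If $f,g$ are definable, so are their proximal maps, and hence so is $T$.

(a) Theorem 2(a) and (15) give the statements on IDS. By convexity,
$$\mathcal L(x_k,y)-\mathcal L(x,y_k)\le\langle w,z_k-z\rangle\qquad\text{for all } w\in F(z_k).$$
Hence $\operatorname{gap}_B(z_k)\le\sqrt{\operatorname{IDS}(z_k)}\,\sup_{z\in B}\|z_k-z\|_P=o(1/k)$.

(b) A small $P$-ball about $z_\infty$ is invariant under $T$. On this ball, (2) and (15) give
$$\operatorname{dist}_P(z,Z^*)\le\|z-Tz\|_P+c\|z-Tz\|_P^\gamma\le c'\|z-Tz\|_P^\gamma .$$
Now apply Theorem 2(b) and (15).

(c) The functions $\operatorname{dist}_P(z,Z^*)$ and $\|z-Tz\|_P$ are continuous and semialgebraic, and they have the same zeros. By the Łojasiewicz inequality [18, Corollary 2.6.7], on a compact ball about $z_\infty$ the first is at most a constant times a positive power of the second. We may take this power to be less than $1$, so Theorem 2(b) applies. ∎

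## 6. Proof of Theorem 3

In this section $x=(x^{(1)},x^{(2)})$ and $\mathcal L(x,y)=f(x)+x^{(2)}y$.

**(a)** Take $f(x)=|x^{(1)}|^{1+1/\gamma}/(1+1/\gamma)$ and $z_0=(1,0,0)$. Then
$$F(z)=\big(\operatorname{sign}(x^{(1)})|x^{(1)}|^{1/\gamma},\ y,\ -x^{(2)}\big),$$
so $Z^*=\{0\}$ and (2) holds.

The iterates are $(\xi_k,0,0)$, where $\xi_k-\xi_{k+1}=s\xi_{k+1}^{1/\gamma}$. Thus $\xi_k\downarrow0$ and $\xi_k/\xi_{k+1}\to1$. With $\nu=1/\gamma-1$, the mean value theorem gives $\xi_{k+1}^{-\nu}-\xi_k^{-\nu}\to\nu s$. Therefore
$$\xi_k\sim(\nu sk)^{-\gamma/(1-\gamma)},\qquad \operatorname{IDS}(z_k)=s\xi_k^{2/\gamma}\asymp k^{-2/(1-\gamma)}.$$

**(b)** Let $\mathcal X$ be the set of convex functions $f:\mathbb R^2\to\mathbb R$ with $f(\pm1,0)>f(0,0)$, under locally uniform convergence. It is an open subset of a complete metric space, so it is a Baire space.

Every $f\in\mathcal X$ gives a problem with a saddle point. Indeed, $f(\cdot,0)$ has a minimizer $\xi^*$, and the subdifferential chain rule gives $y^*$ with $(0,-y^*)\in\partial f(\xi^*,0)$.

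Each iterate $z_k$ depends continuously on $f$, because $\operatorname{prox}_{sf}(x)$ is jointly continuous in $(f,x)$. Hence the sets
$$U_n=\{f\in\mathcal X:\ k\|z_k-z_{k+1}\|_P^2>\psi_k\ \text{for some } k\ge n\}$$
are open. By (15) and Baire's theorem, it suffices to prove that each $U_n$ is dense. We do this by flattening $f$ near a solution and inserting a slow rotation.

*The perturbation.* Fix $f\in\mathcal X$, with $\xi^*,y^*$ as above. The affine function $\Lambda(x)=f(\xi^*,0)-y^*x^{(2)}$ is a minorant of $f$. For $\rho>0$, put
$$\hat f=\max(f,\Lambda+\rho),\qquad f_0=\hat f+\rho|x^{(2)}| .$$
For small $\rho$, the function $f_0$ lies in $\mathcal X$ and is as close to $f$ as we wish. Let $z_\infty$ be the limit of its PDHG orbit.

The open set $\{f<\Lambda+\rho\}$ contains $(\xi^*,0)$. Choose $\bar x=(\bar\xi,0)$ in this set such that $\bar z=(\bar x,y^*)\ne z_\infty$. For small $\theta>0$, define
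$$f_\theta(x)=\hat f(x)+\rho\,\big|\langle(-\sin\theta,\cos\theta),\,x-\bar x\rangle\big| .$$
Then $f_\theta\to f_0$ as $\theta\to0$. It remains to show that $f_\theta\in U_n$ for small $\theta$.

*Local dynamics.* Translate $\bar z$ to the origin, absorbing the term $y^*x^{(2)}$ into $f_\theta$. On a disc about $0$ that does not depend on $\theta$, the function $f_\theta$ now equals a constant plus $\rho|\langle(-\sin\theta,\cos\theta),x\rangle|$. At points of this disc with norm at most $s\rho$, the map $\operatorname{prox}_{sf_\theta}$ is the orthogonal projection onto the line spanned by $e_\theta=(\cos\theta,\sin\theta)$.

So there is a closed $P$-ball $\mathcal B$ about $0$, of radius $2a<\|z_\infty\|_P$ with $a>0$ independent of $\theta$, that the PDHG map $T_\theta$ sends into $\mathcal B\cap\Pi$, where $\Pi=\{(\xi e_\theta,y):\xi,y\in\mathbb R\}$. On $\mathcal B\cap\Pi$, with $t=s\sin\theta$, the map and the norm are given by
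$$\xi^+=\xi-ty,\qquad y^+=y+t(2\xi^+-\xi),\qquad s\|z\|_P^2=\xi^2+y^2-2t\xi y .$$
Direct expansion gives
$$\|T_\theta z\|_P^2=(1-t^2)\|z\|_P^2,\qquad \|z-T_\theta z\|_P^2=t^2\|z\|_P^2. \tag{16}$$
Thus $0$ is the only fixed point in $\mathcal B$. The fixed point set is convex, so it equals $\{0\}$, and the orbit of $z_0$ under $T_\theta$ converges to $0$.

*The slow phase.* For $f_0$, choose $n_1\ge n$ with $\|z_{n_1}\|_P>2a$ and $\|z_{n_1}-z_{n_1+1}\|_P<a/2$. By continuity, both inequalities hold for $f_\theta$ when $\theta$ is small. All later steps are then also shorter than $a/2$.

Let $k_0>n_1$ be the first index at which the orbit for $f_\theta$ lies in $\mathcal B$. Then $z_{k_0+1}\in\mathcal B\cap\Pi$ and $\|z_{k_0+1}\|_P>a$. Put $j=\lceil t^{-2}\rceil$ and $k=k_0+1+j$. By (16), for small $\theta$,
$$k\|z_k-z_{k+1}\|_P^2\ge jt^2(1-t^2)^ja^2\ge a^2/4 .$$
As $\theta\to0$ we have $k\to\infty$, so eventually $\psi_k<a^2/4$. Hence $f_\theta\in U_n$. ∎
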